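\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IG}{\mathcal{IG}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Nd}{\mathscr{N}^{\dagger}}
\newcommand{\Nh}{\mathscr{N}^{\mathrm{hol}}}
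\newcommand{\Cla}{C^{\mathrm{la}}(\Zp,\Qp)}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\hatot}{\mathbin{\hat{\otimes}}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\title[Frobenius and the Gauss--Manin connection]{Frobenius and the $p$-adic interpolation of the Gauss--Manin connection on nearly overconvergent modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Graham, Pilloni and Rodrigues Jacinto that the Gauss--Manin connection on nearly overconvergent modular forms extends to an action of the locally analytic functions on $\Zp$, including its assertions on Hecke operators, filtrations and slopes. The main estimate is a form of Dwork's trick. It is proved globally and without coordinates.
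\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many special values of $L$-functions are periods of Maass--Shimura derivatives of modular forms. To interpolate them one must raise the algebraic form of this derivative, the Gauss--Manin connection $\nabla$, to $p$-adic powers. On $p$-adic modular forms $\nabla$ becomes $\Theta=q\frac{d}{dq}$, and every continuous function of $\Theta$ makes sense \cite{Gouvea,Howe}. For forms of finite slope one needs a space on which $U_p$ also has a spectral theory.

Urban \cite{Urban} introduced nearly overconvergent forms of bounded degree. Andreatta and Iovita \cite{AI} iterated $\nabla$ on a completion of this space, under an analyticity condition on the weight and the exponent. Molina \cite{Molina} and Kazi \cite{Kazi} improved the convergence by keeping track of an approximate splitting of the Hodge filtration. Graham, Pilloni and Rodrigues Jacinto \cite{GPR} found a space on which no condition is needed. The purpose of this article is to give a simpler proof of their theorem.

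\subsection{The main result}

Fix a prime $p$ and a neat tame level $K^p$, and let $T\subset\GL_2$ be the diagonal torus. Let $P_{\mathrm{dR}}$ be the de Rham torsor over the compact modular curve of level $\GL_2(\Zp)K^p$. Its algebraic functions form the ring $\Nh$ of nearly holomorphic modular forms. The functions on the Igusa tower $\IG$ form the ring $\sM$ of $p$-adic modular forms. The unit root splitting gives a map $\iota\colon\IG\to P_{\mathrm{dR}}^{\mathrm{an}}$, and $\Nd$ is defined in \cite{GPR} as the ring of germs of analytic functions along the closure of its image.

\begin{theoremx}[{\cite[\S1.1]{GPR}}]\label{ThmA}
The space $\Nd$ is an LB-space of compact type. It has an increasing filtration $\Fil_d\Nd$ and continuous actions of $U_p$, $\varphi$, $S_p$, $T(\Zp)$ and the algebra $\Cla$, for all of which $\iota^*\colon\Nd\to\sM$ is equivariant. Moreover:
\begin{enumerate}
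\item Each $\Fil_d\Nd$ is preserved by $U_p$, $\varphi$, $S_p$ and $T(\Zp)$. If $\kappa(\diag(t,t^{-1}z))=t^kz^w$ with $k,w\in\mathbb{Z}$, then the weight $\kappa$ part $\Fil_d\Nd_\kappa$ is Urban's space of nearly overconvergent forms of weight $k$ and degree $d$, and $\iota^*$ restricts to its usual embedding into $p$-adic modular forms.
\item For every locally analytic $\kappa\colon T(\Zp)\to\mathbb{C}_p^\times$, the operator $U_p$ has slope decompositions on $\Nd_\kappa$, and $\Nd_\kappa$ has the same finite slope part as $\bigcup_d\Fil_d\Nd_\kappa$.
\item We have $U_p\varphi=pS_p$, and $S_p$ is an automorphism commuting with $U_p$ and $\varphi$. For $\phi\in\Cla$ and $t=\diag(t_1,t_2)\in T(\Zp)$, and with $x$ the variable on $\Zp$,
\[
t\circ\phi(x)=\phi(t_1t_2^{-1}x)\circ t,\quad U_p\circ\phi(x)=\phi(px)\circ U_p,\quad \varphi\circ\phi(px)=\phi(x)\circ\varphi,\quad S_p\circ\phi=\phi\circ S_p .
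\]
\item The map $\Nh\to\sM$ factors through a $T(\Zp)$-equivariant injection $\Nh\hookrightarrow\Nd$. The function $x$ acts on $\Nd$ as $\nabla$, and $1_{\Zp^\times}$ acts as $1-p^{-1}S_p^{-1}\varphi U_p$.
\end{enumerate}
\end{theoremx}

\begin{remark}
We also treat families of weights and other levels at $p$, as in \cite[\S2.3]{GPR}. See Theorem \ref{ThmMain} and \S\ref{SecLevel}.
\end{remark}

By Amice's theorem, the main point is to show that the operators $\binom{\nabla}{k}$ grow more slowly than $p^{\varepsilon k}$, for every $\varepsilon>0$. In \cite[\S\S3--5]{GPR} this is done locally on the modular curve, in two stages. Over the ordinary locus, $\nabla$ is computed in coordinates on explicit neighbourhoods of the Igusa tower and treated as a perturbation of a nilpotent model. The resulting bound is then carried beyond the ordinary locus by comparing three norms, and the local actions are glued. The method was extended to unitary Shimura varieties in \cite{Graham}. Graham, van Hoften and Howe \cite[\S6]{GHH} extend it to the ordinary Hodge type case. They keep the general strategy, but simplify it by a choice of coordinates which removes the nilpotent operator.

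Our proof has neither stage. It rests on the identity
\[
\nabla\circ\varphi^n=\varphi^n\circ p^n\nabla
\]
and on the fact that $\Nd$ is a finite module over $\varphi^n(\Nd)$. Write a function as $\sum_I g_I\varphi^n(b_I)$, with fixed generators $g_I$. On the coefficients $b_I$, the connection acts as $p^n\nabla$, which is as small as we like. There remain the functions $\binom{\nabla}{k}g_I$. They are integral on the Igusa tower, so any finite number of them are bounded by $p$ on some neighbourhood of it. This gives a lattice stable under $p\binom{\nabla}{k}$ for all $k\leq p^\ell$, with $\ell$ as large as we please. These finitely many conditions force $\binom{\nabla}{k}=O(p^{2k/p^\ell})$ for all $k$. The complete argument is Proposition \ref{PropEstimate}.

The other parts of the theorem also become shorter. A single system of neighbourhoods, obtained from compactness and Frobenius, serves both for the estimate and for the spectral theory. It replaces the two systems constructed in \cite[\S3 and \S6.2]{GPR}.

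The definition of $\Nd$ and the use of Mahler expansions come from \cite{GPR}. Enlarging a radius of convergence by means of Frobenius is Dwork's trick (see \cite[\S17.2]{Kedlaya}), and finding the unit root line by iterating Frobenius also goes back to Dwork. The description of $\nabla$ in \S\ref{SecdR} is that of the Ramanujan vector field \cite{Movasati,Fonseca}, and it is used for Maass--Shimura operators in \cite{GHH}. Torsors like those of \S\ref{SecTorus} were first constructed, from the Hodge--Tate map, in \cite{Pilloni,AIS}. The compactness argument for $U_p$ is the usual one \cite{Coleman}. We do not address the higher dimensional results or the finer integrality statements of \cite{GHH}.

\subsection{Structure of the article}

The classical facts that we use are collected in \S\ref{SecSetup}, where we also state the theorem in families and reduce to hyperspecial level. The neighbourhoods are constructed in \S\ref{SecNbhd} and the action of $\Cla$ in \S\ref{SecInterp}. Filtrations, slopes and $p$-depletion are treated in \S\ref{SecExtra}.

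\subsection{Notation and conventions}

\begin{itemize}
\item We use Berkovich spaces, and ``\'etale'' is meant as in rigid geometry. Geometric points take values in a complete algebraically closed field, which we enlarge when necessary.
\item A \emph{domain} is a finite union of strictly affinoid domains in the analytification of a smooth variety. For a domain $V$, the ring $\cO(V)$ is a Banach algebra for the supremum norm $\|\cdot\|_V$.
\item We write $V'\Subset V$ if $V$ is a neighbourhood of $V'$. If both are domains, $\cO(V)\to\cO(V')$ is then compact.
\item ``By compactness'' refers to the following fact. If the intersection of a filtered decreasing family of compact sets lies in an open set, then so does some member of the family.
\end{itemize}

\section{Nearly overconvergent modular forms and Frobenius}\label{SecSetup}

\subsection{The de Rham torsor}\label{SecdR}

Let $\cX$ be the compact modular curve of level $\GL_2(\Zp)K^p$, viewed as an analytic space over $\Qp$, and let $E$ be the universal semi-abelian scheme. The canonical extension $\cH$ of its de Rham homology has a logarithmic connection and a Hodge filtration
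\[
0\to\omega_{E^D}\to\cH\to\Lie E\to0 .
\]
The space $P=P_{\mathrm{dR}}^{\mathrm{an}}$ classifies bases $(e_1,e_2)$ of $\cH$ with $e_2\in\omega_{E^D}$. The element $\diag(t_1,t_2)\in T$ sends such a basis to $(t_1e_1,t_2e_2)$, and acts on functions by pullback. We have
\[
P=M\times_{\cX}Q,
\]
where $M$ is the $T$-torsor of bases of $\Lie E$ and $\omega_{E^D}$, and $Q=P/T$ is the bundle of affine lines classifying splittings of the Hodge filtration.

There are two vector fields on $P$ to consider. The first, $\partial$, generates the translations $(e_1,e_2)\mapsto(e_1+ce_2,e_2)$. For the second, recall that by the Kodaira--Spencer isomorphism the connection matrix of $(e_1,e_2)$ identifies the logarithmic tangent bundle of $P$ with $\mathfrak{gl}_2\otimes\cO_P$. So there is a unique logarithmic vector field $\nabla$ along which the connection acts by
\begin{equation}\label{EqNabla}
e_2\mapsto e_1,\qquad e_1\mapsto0 .
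\end{equation}
This is the usual operator, the Gauss--Manin connection followed by the Kodaira--Spencer isomorphism. Indeed, a section of $\cH$ is viewed as a function on $P$ through its $e_2$-coordinate. By \eqref{EqNabla}, taking this coordinate commutes with differentiation along $\nabla$, and $e_1\wedge e_2$ is horizontal along $\nabla$.

\subsection{The Igusa tower and \texorpdfstring{$p$}{p}-adic modular forms}

Let $\mathfrak{X}_{\ord}$ be the formal ordinary locus and $\cX_{\ord}$ its generic fibre. Let $\mathfrak{IG}\to\mathfrak{X}_{\ord}$ be the pro-\'etale $T(\Zp)$-torsor of trivialisations of the connected and \'etale parts of $E[p^\infty]$, with generic fibre $\IG$. Put $\sM^+=\cO(\mathfrak{IG})$ and $\sM=\sM^+[1/p]$. The trivialisations and the unit root splitting give a $T(\Zp)$-equivariant map $\iota\colon\IG\to P$.

Let $Z\subset P$ be the image of $\iota$, and let $Z_M\subset M$ and $Z_Q\subset Q$ be its projections. These sets are compact. Above a geometric point of $\cX_{\ord}$, the set $Z_M$ is one $T(\Zp)$-orbit, $Z_Q$ is the unit root splitting, and $Z$ is their product.

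\begin{definition}
We put $\Nd=\varinjlim\cO(V)$, where $V$ runs over the domains with $Z\Subset V\subset P$, and $\Fil_d\Nd=\ker\partial^{d+1}$. The space $\sM^\dagger$ of overconvergent forms is defined in the same way from $Z_M\subset M$.
\end{definition}

This agrees with the definition in \cite{GPR}, which uses adic spaces. The map from the adic space to the Berkovich space is continuous and closed, and the preimage of $Z$ is the closure of the image of the Igusa tower.

The algebra of continuous functions $\Zp\to\Zp$ acts on $\sM^+$, the identity function acts as the Atkin--Serre operator $\Theta$, and $\iota^*\nabla=\Theta\iota^*$ \cite[Theorems 5.3.1 and 7.1.1]{Howe}. At each cusp of $\mathfrak{IG}$, a function $\phi$ acts by $\sum a_nq^n\mapsto\sum\phi(un)a_nq^n$, where $u\in\Zp^\times$ depends on the trivialisations. For $f\in\Nd$, let $|f|$ be the norm of $\iota^*f$ with respect to the lattice $\sM^+$. It bounds $f$ on $Z$. Since $\binom{x}{k}$ maps $\Zp$ to $\Zp$, we have
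\begin{equation}\label{EqIntegral}
\left|\tbinom{\nabla}{k}f\right|\leq|f|\qquad(k\geq0,\ f\in\Nd).
\end{equation}

\subsection{Frobenius}

We recall the following from \cite[Chapter 3 and Appendix 2]{Katz}. Let $\cX_r$ be the locus where the Hasse invariant has valuation at most $p^{-r-1}$. We take $r\geq r_0$, where $r_0$ will be enlarged finitely many times. The $\cX_r$ are affinoid, $\cX_{r+1}\Subset\cX_r$, their intersection is $\cX_{\ord}$, and $\cO(\cX_r)$ is dense in $\cO(\cX_{\ord})$. Division by the canonical subgroup is a finite flat map of degree $p$
\[
F\colon\cX_{r+1}=F^{-1}\cX_r\longrightarrow\cX_r ,
\]
which over $\cX_{\ord}$ comes from a finite flat endomorphism of $\mathfrak{X}_{\ord}$. The isogeny $\lambda\colon E\to F^*E$ induces a horizontal isomorphism $\lambda_*\colon\cH\to F^*\cH$ respecting the Hodge filtration and the unit root splitting. Over $\mathfrak{X}_{\ord}$, it is $p$ times an isomorphism on the connected part of $E[p^\infty]$ and an isomorphism on the \'etale part.

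We lift $F$ to $P$, and hence to $M$ and $Q$, by
\begin{equation}\label{EqF}
(e_1,e_2)\longmapsto(p^{-1}\lambda_*e_1,\ \lambda_*e_2).
\end{equation}
The same rule lifts $F$ to $\mathfrak{IG}$, and $F\iota=\iota F$. These lifts commute with the torus. They are isomorphisms on fibres, so \emph{each lift is the base change of the map $F$ on the modular curve}. In particular $F^{-1}Z=Z$. By compactness, as $V$ shrinks to $Z$ the domains $F^{-1}V$ are cofinal among the neighbourhoods of $Z$. Pullback and trace along $F\colon F^{-1}V\to V$ therefore define continuous operators $\varphi$ and $\Tr$ on $\Nd$.

Let $S_p$ be the automorphism which multiplies the tame level structure by $p$. It has finite order and commutes with all of the above. The Hecke operator at $p$, in the normalisation of \cite{GPR}, is
\[
U_p=S_p\circ\Tr .
\]
Thus $U_p\varphi=pS_p$. The operators $U_p$, $\varphi$, $S_p$ commute with $T(\Zp)$, and $\iota^*$ is equivariant for all of them because traces commute with base change.

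\begin{lemma}\label{LemRelations}
For $t=\diag(t_1,t_2)\in T(\Zp)$ we have
\[
t\nabla=t_1t_2^{-1}\nabla t,\qquad\nabla\varphi=p\,\varphi\nabla,\qquad\Tr\nabla=p\,\nabla\Tr .
\]
The same relations hold for $\partial$ with the scalars inverted. In particular $U_p$, $\varphi$, $S_p$ and $T(\Zp)$ preserve $\Fil_d\Nd$.
\end{lemma}

\begin{proof}
The pullback of the universal basis under $t$ is $(e_1',e_2')=(t_1e_1,t_2e_2)$. Along $\nabla$ the connection acts on it by $e_2'\mapsto t_1^{-1}t_2e_1'$ and $e_1'\mapsto0$. So $\nabla t=t_1^{-1}t_2\,t\nabla$, by the uniqueness in \eqref{EqNabla}. As $\lambda_*$ is horizontal, the same computation applies to $F$, with $(p^{-1},1)$ in place of $(t_1,t_2)$. Next, $t$ carries translation by $c$ to translation by $t_1t_2^{-1}c$, and $F$ carries it to translation by $c/p$. This gives the first two relations for $\partial$. Finally, if a derivation $D'$ of a finite locally free algebra extends a derivation $D$ of the base, then $\Tr D'=D\Tr$.
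\end{proof}

\begin{lemma}\label{LemDualBasis}
For $r_0$ large there are finitely many $g_i\in\cO(\cX_{r_0+1})$ with $|g_i|\leq1$, and continuous maps $\psi_i\colon\cO(F^{-1}V)\to\cO(V)$, compatible as $V$ runs over the domains with $Z\Subset V\subset P|_{\cX_{r_0}}$, such that
\[
f=\sum_ig_i\,\varphi(\psi_if)\quad\text{and}\quad|\psi_if|\leq|f|\qquad\text{for all }f\in\cO(F^{-1}V).
\]
\end{lemma}

\begin{proof}
View $\cO(\cX_{r_0+1})$ as a finite projective $\cO(\cX_{r_0})$-module through $\varphi$. Its base change to $\cX_{\ord}$ contains the lattice $\cO(\mathfrak{X}_{\ord})$, which is finite projective over $\cO(\mathfrak{X}_{\ord})$ through $\varphi$. Choose a dual basis of this lattice. By density we may approximate it modulo $p$ by elements $g_i\in\cO(\cX_{r_0+1})$ and linear forms $\psi_i\colon\cO(\cX_{r_0+1})\to\cO(\cX_{r_0})$.

The linear map $u(f)=\sum g_i\varphi(\psi_if)$ preserves the lattice and is the identity modulo $p$, so it is an automorphism of the lattice. Hence $\det u$ has no zero on $\cX_{\ord}$, and $u$ is invertible once $r_0$ is enlarged. Replacing $g_i$ by $u^{-1}g_i$ gives a dual basis over $\cX_{r_0}$ which is integral over $\mathfrak{X}_{\ord}$. Now extend scalars from $\cO(\cX_{r_0})$ to $\cO(V)$, and from $\cO(\mathfrak{X}_{\ord})$ to $\sM^+$. The first extension gives the formula for $f$. The second shows that $\psi_i$ is compatible, under $\iota^*$, with an endomorphism of $\sM^+$.
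\end{proof}

\subsection{The main theorem}\label{SecMain}

Let $R$ be an affinoid algebra over a complete extension of $\Qp$, let $\Gamma\subset T(\Zp)$ be an open subgroup, and let $\chi\colon\Gamma\to R^\times$ be a locally analytic character. We write $\Nd[\chi]$ for the $\chi$-eigenspace of $\Gamma$ in $\Nd\hatot R=\varinjlim\cO(V)\hatot R$. Following \cite{GPR}, the forms of weight $\kappa$ are $\Nd_\kappa=\Nd[-w_0\kappa]$, where $(-w_0\kappa)(\diag(t_1,t_2))=\kappa(\diag(t_2,t_1))^{-1}$.

\begin{theorem}\label{ThmMain}
Theorem \ref{ThmA} holds, and $\Fil_0\Nd=\sM^\dagger$. Furthermore, let $h\in\mathbb{Q}$ and $y\in\Sp R$. After $\Sp R$ is replaced by an affinoid neighbourhood of $y$, the modules $\Nd[\chi]$ and $\Fil_d\Nd[\chi]$ have slope $\leq h$ decompositions for $U_p$, and
\[
\Nd[\chi]^{\leq h}=(\Fil_d\Nd[\chi])^{\leq h}\qquad\text{for all large }d.
\]
\end{theorem}

\subsection{Changing the level at \texorpdfstring{$p$}{p}}\label{SecLevel}

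This subsection is not used later. In \cite[\S2.3]{GPR} the theorem is also formulated over $L=\Qp^{\mathrm{cycl}}$, for a compact open $K\subset\GL_2(\Qp)$ and an element $g\in\GL_2(\Qp)$. Replacing $K$ by $gKg^{-1}$, we may take $g=1$. The setting is as follows. Let $B=TU$ be the upper triangular Borel subgroup, put $U_K=K\cap U(\Qp)$, and put $\Gamma_K=(K\cap B(\Qp))/U_K\subset T(\Zp)$. The Igusa tower of level $U_K$ is a $\Gamma_K$-torsor over a domain in the modular curve of level $K$. It has a $\Gamma_K$-equivariant map $\iota_K$ to the de Rham torsor $P_K$, and $\Nd_K$ is the ring of germs along the image $Z_K$.

Hecke translation by $\diag(p^n,1)$, followed by the action of this matrix on bases, identifies these data with those for a conjugate of $K$. It rescales $\nabla$ and $\partial$ by powers of $p$. So we may assume that $U_K=U(\Zp)$, at the cost of rescaling the variable $x$. The Igusa tower is then $\IG_L$.

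\begin{lemma}
If $U_K=U(\Zp)$, there is an isomorphism $\Nd_K\cong\Nd\hatot L$ compatible with $\nabla$, $\partial$, the action of $K\cap T(\Zp)$ and restriction to the Igusa tower. The same holds for overconvergent forms.
\end{lemma}

\begin{proof}
Put $K'=K\cap\GL_2(\Zp)$, and let $K''$ be $K$ or $\GL_2(\Zp)$. The projection $\pi\colon P_{K'}\to P_{K''}$ respects the listed structures, and $\pi\iota_{K'}=\iota_{K''}$. It suffices to show that $\pi$ is an open immersion near $Z_{K'}$.

It is \'etale along $Z_{K'}$, where it is a base change of $\IG_L/\Gamma_{K'}\to\IG_L/\Gamma_{K''}$. It is injective on the geometric points of $Z_{K'}$, because $\iota_{K''}$ is a map of torsors along an injection of groups. For a small domain $V\Supset Z_{K'}$, the diagonal is open in $V\times_{P_{K''}}V$, so its complement is compact. As $V$ shrinks these complements have empty intersection, so one of them is empty. Then $\pi$ is an \'etale monomorphism on the interior of $V$, hence an open immersion. The argument for $M$ is identical.
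\end{proof}

As in \cite{GPR}, the operators and Theorem \ref{ThmMain}, with $\Gamma=\Gamma_K$, now pass to $\Nd_K$ by transport of structure.

\section{Neighbourhoods of the Igusa tower adapted to Frobenius}\label{SecNbhd}

We construct cofinal neighbourhoods $V$ of $Z$ with $F^{-1}V\subset V$, treating the two factors of $P=M\times_{\cX}Q$ separately.

\subsection{The unipotent direction}

\begin{lemma}\label{LemQ}
For $r_0$ large there are $S_p$-stable affinoid domains $Q_r\subset Q|_{\cX_r}$, for $r\geq r_0$, such that
\[
F^{-1}Q_r=Q_{r+1}\Subset Q_r\qquad\text{and}\qquad\bigcap_rQ_r=Z_Q .
\]
\'Etale locally on $\cX_r$, the domain $Q_r$ is the closed unit disc for an affine coordinate on $Q$. The functions which are polynomial along the fibres are dense in $\cO(Q_r)$.
\end{lemma}

\begin{proof}
The space $Q$ is a torsor under $\mathcal{L}=\omega_E\otimes\omega_{E^D}$. A power of the Hasse invariant lifts to a section $H$ of some $\mathcal{L}^\nu$: take $E_{p-1}$ if $p\geq5$ and $E_4$ otherwise. We may assume that $H$ has no zero on $\cX_{r_0}$. We measure distances in the fibres of $Q$ by the norm $\|v\|=|v^\nu/H|^{1/\nu}$ on $\mathcal{L}$. This norm is $S_p$-invariant, and the bases of $\mathcal{L}$ coming from the Igusa tower have norm one. So by \eqref{EqF}, the map $F$ multiplies distances by $p$ over $\cX_{\ord}$. By continuity, it multiplies them by at least $p^{1/2}$ over $\cX_{r_0+1}$ if $r_0$ is large.

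Choose a section $\sigma$ of $Q$ over the affinoid $\cX_{r_0}$. Choose $\rho\in p^{\mathbb{Z}}$ so large that
\[
Q_{r_0}=\{z:\|z-\sigma\|\leq\rho\}
\]
contains the compact sets $Z_Q$, $S_p\sigma(\cX_{r_0})$ and $F\sigma(\cX_{r_0+1})$. Then $Q_{r_0}$ is $S_p$-stable. It is the preimage of the product of $\cX_{r_0}$ and a closed disc under the finite map $z\mapsto(z-\sigma)^\nu/H$, so it is affinoid and the polynomial functions are dense. It becomes a trivial disc bundle after extracting a $\nu$-th root of $H$. These properties pass by base change to the domains defined inductively by $Q_{r+1}=F^{-1}Q_r$.

If $Fz\in Q_{r_0}$, then $\|Fz-F\sigma\|\leq\rho$, so $\|z-\sigma\|\leq p^{-1/2}\rho$. Hence $Q_{r_0+1}\Subset Q_{r_0}$, and $Q_{r+1}\Subset Q_r$ follows by pullback. Finally, each $Q_r$ contains $Z_Q$, and its fibres are discs of radius at most $p^{-(r-r_0)/2}\rho$. So the intersection is $Z_Q$.
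\end{proof}

\subsection{The torus direction}\label{SecTorus}

For $m\geq1$, let $\cT_m\subset T^{\mathrm{an}}$ be the affinoid subgroup of elements congruent modulo $p^m$ to an element of $T(\Zp)$. These groups are neighbourhoods of $T(\Zp)$, with intersection $T(\Zp)$.

\begin{lemma}\label{LemM}
There are integers $r_0\leq r(1)\leq r(2)\leq\cdots$ and $S_p$-stable domains $\cF_1\supset\cF_2\supset\cdots$ in $M$ such that $Z_M\Subset\cF_m$, the map $\cF_m\to\cX_{r(m)}$ is an \'etale $\cT_m$-torsor, and $F^{-1}\cF_m=\cF_m|_{\cX_{r(m)+1}}$.
\end{lemma}

\begin{proof}
Consider the difference map $M\times_{\cX}M\to T^{\mathrm{an}}$, $(z,zt)\mapsto t$. It takes values in $T(\Zp)$ at the points whose two projections lie in $Z_M$. By compactness, $Z_M$ has an open neighbourhood $W_m$ such that the difference map sends $W_m\times_{\cX}W_m$ into $\cT_m$. We may take the $W_m$ to be decreasing and $S_p$-stable. Since $M\to\cX$ is open, the image of $W_m\cap F^{-1}W_m$ is a neighbourhood of $\cX_{\ord}$, so it contains $\cX_{r(m)}$ for $r(m)$ large. Put
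\[
\cF_m=(W_m\cdot\cT_m)|_{\cX_{r(m)}} .
\]
Every geometric fibre of $\cF_m$ is one $\cT_m$-orbit. The smooth map $W_m\to\cX$ has sections $s$ \'etale locally on $\cX_{r(m)}$, and there $\cF_m$ is $s\cdot\cT_m$. So $\cF_m$ is a torsor. It is a domain, being a finite union of images of affinoids under \'etale maps \cite[\S5]{BL}.

Above each geometric point of $\cX_{r(m)+1}$ there is a point $z\in W_m$ with $Fz\in W_m$. Thus $F$ maps the fibre $z\cT_m$ of $\cF_m$ onto the fibre $(Fz)\cT_m$. As $F$ is bijective on the fibres of $M$, the last assertion follows.
\end{proof}

\subsection{Cofinality}

For $r\geq r(m)$, put $V_{m,r}=\cF_m\times_{\cX}Q_r\subset P$.

\begin{proposition}\label{PropCofinal}
The domains $V_{m,r}$ are cofinal among the neighbourhoods of $Z$. They are stable under $T(\Zp)$ and $S_p$, and $F^{-1}V_{m,r}=V_{m,r+1}\subset V_{m,r}$. The space $\Nd$ is an LB-space of compact type, and $\Nh\to\Nd$ is injective.
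\end{proposition}

\begin{proof}
By Lemmas \ref{LemQ} and \ref{LemM}, the $V_{m,r}$ form a countable filtered family of compact neighbourhoods of $Z$, with intersection $Z$ and with the stated stability properties. They are cofinal by compactness. In particular, some cofinal sequence of them has each term in the interior of the previous one, so that the restriction maps are compact. Discarding the connected components which miss $Z$ does not change the limit, and makes the restriction maps injective by the identity principle. The same principle gives the last claim, because every connected component of $P$ meets $Z$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic interpolation of the connection}\label{SecInterp}

\subsection{Binomial coefficients}

\begin{lemma}\label{LemBinomial}
Let $D$ be a derivation of a $\Qp$-algebra $A$, and let $\ell\geq0$.
\begin{enumerate}
\item We have $\binom{D}{k}(fg)=\sum_{i+j=k}\binom{D}{i}f\cdot\binom{D}{j}g$.
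\item For $j\leq p^\ell$, the polynomial $\binom{p^\ell x}{j}$ lies in $\Zp[x]$.
\item If a $\Zp$-submodule $\Lambda\subset A$ is stable under $p\binom{D}{k}$ for all $k\leq p^\ell$, then it is stable under $p^{2\lfloor k/p^\ell\rfloor+1}\binom{D}{k}$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Vandermonde's identity for the commuting operators $D\otimes1$ and $1\otimes D$. Part (2) follows from $\binom{y}{j}=\frac{y}{j}\prod_{0<i<j}(\frac{y}{i}-1)$, valid for $j\geq1$. For (3), write $k=ap^\ell+b$ with $0\leq b<p^\ell$. Then
\[
\binom{D}{k}=\frac{(p^\ell!)^a\,b!}{k!}\binom{D-ap^\ell}{b}\prod_{i=0}^{a-1}\binom{D-ip^\ell}{p^\ell}.
\]
By Legendre's formula the scalar has valuation $-v_p(a!)\geq-a$. By Vandermonde's identity each of the other $a+1$ factors is a $\mathbb{Z}$-linear combination of the $\binom{D}{j}$ with $j\leq p^\ell$, so it maps $\Lambda$ into $p^{-1}\Lambda$.
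\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{PropEstimate}
Let $V=V_{m,r}$ and $\ell\geq0$. There are a domain $V'$ with $Z\Subset V'\subset V$ and a constant $C$ such that
\[
\left\|\tbinom{\nabla}{k}f\right\|_{V'}\leq C\,p^{2k/p^\ell}\,\|f\|_V\qquad\text{for all }k\geq0\text{ and }f\in\cO(V).
\]
\end{proposition}

\begin{proof}
Put $A=\cO(V)$, with unit ball $A^+$. Choose an integer $c\geq0$ such that $\delta=p^c\nabla$ has operator norm less than $1$ on $A$. Put $n=\ell+c$ and $A_n=\cO(F^{-n}V)$. By Lemma \ref{LemRelations}, the map $\varphi^n\colon A\to A_n$ satisfies
\begin{equation}\label{EqDwork}
\nabla\circ\varphi^n=\varphi^n\circ p^\ell\delta .
\end{equation}
Apply Lemma \ref{LemDualBasis} $n$ times. For $I=(i_1,\dots,i_n)$, we obtain elements $g_I=g_{i_1}\varphi(g_{i_2})\cdots\varphi^{n-1}(g_{i_n})\in A_n$ and continuous maps $\psi_I=\psi_{i_n}\cdots\psi_{i_1}\colon A_n\to A$ with
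\begin{equation}\label{EqExpand}
f=\sum_Ig_I\,\varphi^n(\psi_If),\qquad|g_I|\leq1,\qquad|\psi_If|\leq|f|\qquad(f\in A_n).
\end{equation}

Let $\Sigma\subset A$ be the set of all elements
\[
p\,\delta^j\,\psi_J\left(\tbinom{\nabla}{i}g_I\right),\qquad j\geq0,\quad i\leq p^\ell,\quad I,J\text{ arbitrary}.
\]
Every $s\in\Sigma$ has $|s|\leq p^{-1}$, by \eqref{EqIntegral} and \eqref{EqExpand}. All but finitely many lie in $A^+$, because $\delta^j\to0$. Hence
\[
W=\{z\in V:|s(z)|\leq1\text{ for all }s\in\Sigma\}
\]
is a domain with $Z\Subset W$. The ring $\mathcal{B}=A^+[\Sigma]$ is stable under $\delta$, and its elements are bounded by $1$ on $W$. Put
\[
\Lambda=\sum_Ig_I\,\varphi^n(\mathcal{B})\subset A_n .
\]

Let $b\in\mathcal{B}$ and $k\leq p^\ell$. By Lemma \ref{LemBinomial}(1) and \eqref{EqDwork},
\[
p\binom{\nabla}{k}\bigl(g_I\,\varphi^n(b)\bigr)=\sum_{i+j=k}\left(p\binom{\nabla}{i}g_I\right)\cdot\varphi^n\left(\binom{p^\ell\delta}{j}b\right).
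\]
In each term the first factor lies in $\Lambda$, by \eqref{EqExpand} and the definition of $\Sigma$. The second lies in $\varphi^n(\mathcal{B})$, by Lemma \ref{LemBinomial}(2). So $\Lambda$ is stable under $p\binom{\nabla}{k}$ for $k\leq p^\ell$. By Lemma \ref{LemBinomial}(3), it is stable under $p^{2\lfloor k/p^\ell\rfloor+1}\binom{\nabla}{k}$ for every $k$.

Since $F^{-n}V\subset V$, we may restrict functions from $A$ to $A_n$. By \eqref{EqExpand} and the continuity of the $\psi_I$, restriction maps $p^aA^+$ into $\Lambda$ for some $a$. On the other hand, $\Lambda$ is uniformly bounded on the neighbourhood $V'=F^{-n}W$ of $Z$, namely by $\max_I\|g_I\|_{V'}$. The estimate follows.
\end{proof}

\subsection{The action of locally analytic functions}

For $\varepsilon>0$, let $C_\varepsilon$ be the Banach space of functions $\phi=\sum a_k\binom{x}{k}$ on $\Zp$ with $|a_k|p^{\varepsilon k}\to0$. Amice's theorem says that $\Cla=\varinjlim_\varepsilon C_\varepsilon$ \cite[\S I.4]{Colmez}. In particular the polynomials are dense.

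\begin{corollary}\label{CorAction}
There is a unique continuous algebra action of $\Cla$ on $\Nd$ in which $x$ acts as $\nabla$. It commutes with $\iota^*$ and satisfies the relations of Theorem \ref{ThmA}(3).
\end{corollary}

\begin{proof}
Given $\varepsilon$ and $V=V_{m,r}$, apply Proposition \ref{PropEstimate} with $2/p^\ell\leq\varepsilon$. The formula
\[
\phi\cdot f=\sum_ka_k\tbinom{\nabla}{k}f
\]
defines a bounded bilinear map $C_\varepsilon\times\cO(V)\to\cO(V')$. These maps are compatible, so they give a separately continuous map $\Cla\times\Nd\to\Nd$. It is jointly continuous, as is any separately continuous bilinear map on spaces of compact type \cite[Proposition 1.1.31]{Emerton}.

A polynomial $\phi$ acts as $\phi(\nabla)$. For polynomials, therefore, the action is multiplicative, commutes with $\iota^*$, and satisfies the required relations by Lemma \ref{LemRelations}. These identities extend to all $\phi$ by density, which also gives uniqueness.
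\end{proof}

The same series defines an action of $C^{\mathrm{la}}(\Zp,R)$ on $\Nd\hatot R$.

\section{Filtrations, slopes and \texorpdfstring{$p$}{p}-depletion}\label{SecExtra}

\subsection{Weights and filtrations}

Let $\chi\colon\Gamma\to R^\times$ be as in \S\ref{SecMain}. Fix $m$ so large that $\Gamma$ contains $(1+p^m\Zp)^2$ and $\chi$ extends to an analytic character of the identity component of $\cT_m$. An analytic function on $\cT_m$ is determined by its restriction to $T(\Zp)$. So evaluation at representatives of $T(\Zp)/\Gamma$ identifies the $\chi$-eigenfunctions on $\cT_m$ with values in a Banach $R$-module with a finite power of that module. This description does not change when $m$ increases.

By Lemma \ref{LemM} and \'etale descent \cite{BG}, the $\chi$-eigenfunctions on $\cF_m\times\Sp R$ are therefore the sections of a vector bundle $\omega[\chi]$ on $\cX_{r(m)}\times\Sp R$. Increasing $m$ only restricts this bundle to a smaller base. Pulling back to $Q_r$, we obtain
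\begin{equation}\label{EqWeight}
\Nd[\chi]=\varinjlim_rN_r,\qquad N_r=(\cO(V_{m,r})\hatot R)[\chi]=\mathrm{H}^0(Q_r\times\Sp R,\ \omega[\chi]).
\end{equation}

\begin{proposition}\label{PropFil}
We have $\Fil_0\Nd=\sM^\dagger$ and
\[
\Fil_dN_r=\mathrm{H}^0\bigl(\cX_r\times\Sp R,\ \omega[\chi]\otimes\omega_{E^D}^{-d}\otimes\Sym^d\cH\bigr).
\]
The union of the $\Fil_dN_r$ is dense in $N_r$, and Theorem \ref{ThmA}(1) holds.
\end{proposition}

\begin{proof}
The vector field $\partial$ is differentiation along the fibres of the disc bundle $V_{m,r}\to\cF_m|_{\cX_r}$. So $\ker\partial^{d+1}$ consists of the functions which are polynomial of degree at most $d$ along these fibres. For $d=0$ this gives the first claim, since the $\cF_m|_{\cX_r}$ are cofinal among the neighbourhoods of $Z_M$ by compactness.

A point of $Q$ is a retraction $\cH\to\omega_{E^D}$. Evaluation on such retractions identifies $\omega_{E^D}^{-d}\otimes\Sym^d\cH$ with the sheaf of polynomial functions of degree at most $d$ on $Q$. This proves the formula. Density follows from Lemma \ref{LemQ}.

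Finally, let $\kappa$ be as in Theorem \ref{ThmA}(1). Then $\chi=-w_0\kappa$ is the character $t_2^{-k}(t_1t_2)^{-w}$, so restriction from $M$ to $\cF_m$ identifies $\omega_{E^D}^k\otimes(\det\cH)^w$ with $\omega[\chi]$. The polarisation trivialises $\det\cH$, and identifies $\omega_{E^D}$ with $\omega_E$ and $\cH$ with de Rham cohomology. Hence
\[
\Fil_d\Nd_\kappa=\varinjlim_r\mathrm{H}^0(\cX_r\times\Sp R,\ \omega_E^{k-d}\otimes\Sym^d\cH),
\]
which is the definition in \cite{Urban}. On this space $\iota^*$ is restriction to $\cX_{\ord}$ followed by the unit root retraction, which is the usual embedding.
\end{proof}

\subsection{Slope decompositions}

Say that a monic $G\in R[X]$ has slope $\leq h$ if its roots, at every point of $\Sp R$, have valuation at most $h$. A slope $\leq h$ decomposition for an endomorphism $u$ of an $R$-module $N$ is a $u$-stable decomposition $N=N^{\leq h}\oplus N^{>h}$ with two properties: $N^{\leq h}$ is finitely generated and killed by one such $G(u)$, and every such $G(u)$ is invertible on $N^{>h}$.

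We use Riesz theory in the following form (\cite{Serre}, \cite[Part A]{Coleman}, \cite[\S\S2--4]{Buzzard}). Let $u$ be a compact endomorphism of a direct summand $N$ of an orthonormalisable Banach $R$-module. Then $N$ has a slope $\leq h$ decomposition over an affinoid neighbourhood of any given $y\in\Sp R$, and this neighbourhood depends only on $h$, $y$ and $\det(1-Xu)$. The projector onto $N^{\leq h}$ and the inverses of the $G(u)$ on $N^{>h}$ are limits of polynomials in $u$. Consequently every closed $u$-stable submodule inherits the decomposition.

\begin{proposition}\label{PropSlopes}
The assertions on slopes in Theorem \ref{ThmMain} hold. In particular, taking $R=\mathbb{C}_p$, so does Theorem \ref{ThmA}(2).
\end{proposition}

\begin{proof}
By \eqref{EqWeight}, $N_r$ is finite projective over $\cO(Q_r)\hatot R$, so it is a summand of an orthonormalisable $R$-module. The restriction $N_r\to N_{r+1}$ is compact because $Q_{r+1}\Subset Q_r$. Since $F^{-1}V_{m,r}=V_{m,r+1}$, the operator $U_p$ gives a continuous map $N_{r+1}\to N_r$. The two composites of these maps are the endomorphisms $U_p$ of $N_r$ and of $N_{r+1}$. So these endomorphisms are compact and have the same Fredholm determinant.

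After shrinking $\Sp R$ once, all the $N_r$ and all their closed submodules $\Fil_dN_r$ thus have slope $\leq h$ decompositions. As $U_p$ is invertible on the slope $\leq h$ parts, the maps $N_r^{\leq h}\to N_{r+1}^{\leq h}$ are isomorphisms, and likewise for $\Fil_d$. The decompositions therefore pass to the limit over $r$.

Apply the slope projector to the dense submodule $\bigcup_d\Fil_dN_r$. We find that $\bigcup_d(\Fil_dN_r)^{\leq h}$ is dense in $N_r^{\leq h}$. Every submodule of a finite Banach module over an affinoid algebra is closed and finitely generated. Hence $(\Fil_dN_r)^{\leq h}=N_r^{\leq h}$ for large $d$.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-depletion}

\begin{proposition}\label{PropDepletion}
The function $1_{p\Zp}$ acts on $\Nd$ as $p^{-1}\varphi\Tr=p^{-1}S_p^{-1}\varphi U_p$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the action of $1_{p\Zp}$, and put $\beta=p^{-1}\varphi\Tr$. Both are idempotent. Corollary \ref{CorAction} gives $\alpha\varphi=\varphi$ and $\Tr\alpha=\Tr$, so $\tau=\alpha-\beta$ is idempotent too. On $\sM$, both operators keep the terms $a_nq^n$ with $p\mid n$ and delete the others. Hence the image of $\tau$ lies in the ideal $\mathfrak{a}=\ker\iota^*$.

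Regard $\Nd$ as a module over itself through $\varphi$. Then $\beta$ is linear, and we claim that $\alpha$ is as well. For $b,f\in\Nd$,
\[
\nabla^k(\varphi(b)f)-\varphi(b)\nabla^kf=\sum_{j=1}^k\binom{k}{j}p^j\,\varphi(\nabla^jb)\,\nabla^{k-j}f,\qquad\text{where}\quad\binom{k}{j}p^j=k\binom{k-1}{j-1}\frac{p^j}{j}\in k\Zp .
\]
Take $k=(p-1)p^i$ and let $i\to\infty$. In the Banach space of functions analytic on each coset of $p\Zp$, the powers of $x$ are bounded and $x^k\to1_{\Zp^\times}$. So the products $\varphi(\nabla^jb)\nabla^{k-j}f$ are bounded in a single $\cO(V)$, the right-hand side tends to zero, and $\nabla^k\to1-\alpha$ pointwise. This proves the claim.

Thus $\tau\Nd$ is a submodule, generated by the finitely many $\tau g_i$ by Lemma \ref{LemDualBasis}. If $f\in\tau\Nd$, then $|\psi_if|\leq|f|=0$, so $\psi_if\in\mathfrak{a}$, and
\[
f=\tau f=\sum_i\varphi(\psi_if)\,\tau g_i .
\]
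So this submodule is equal to its product with $\mathfrak{a}$. Every element of $1+\mathfrak{a}$ equals $1$ on $Z$, and is therefore a unit of $\Nd$. Nakayama's lemma gives $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmMain}]
The space $\Nd$ is of compact type by Proposition \ref{PropCofinal}. The actions and their compatibility with $\iota^*$ were obtained in \S\ref{SecSetup} and Corollary \ref{CorAction}, together with part (3). Part (1) and the description of $\Fil_0$ are Lemma \ref{LemRelations} and Proposition \ref{PropFil}. Part (2) and its version in families are Proposition \ref{PropSlopes}. Part (4) follows from Proposition \ref{PropCofinal}, Corollary \ref{CorAction} and Proposition \ref{PropDepletion}.
\end{proof}

\end{document}
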